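\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{nunumtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\prodasm}[1]{\mathcal{A}[#1]}
\newcommand{\termasm}[1]{\mathcal{A}_\Box[#1]}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\run}{\operatorname{run}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\spn}{\mathrm{sp}}

\title{Intrinsic universality in tile self-assembly\\ requires cooperation or infinite fuzz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-5ex}

\begin{abstract}
Meunier, Patitz, Summers, Theyssier, Winslow and Woods proved that noncooperative (temperature~1) tile assembly cannot simulate cooperative tile assembly. Their theorem confines the simulator's working space, known as \emph{fuzz}, to a border one block wide around the simulated assembly. We determine how far this hypothesis can be weakened. We give a planar temperature-2 system with 17 tile types that no temperature-1 system simulates, in any dimension and at any scale, as long as finite assemblies are represented only by finite assemblies. The fuzz may thus grow as any function of the simulated assembly, computable or not. The proof uses Baire category in place of pumping.

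We then show that this last hypothesis cannot be removed. If fuzz is unrestricted, a single three-dimensional temperature-1 tile set simulates every planar tile assembly system of every temperature, with equivalent productions and dynamics. In three or more dimensions, the boundary between impossibility and universality therefore lies exactly between finite and infinite fuzz.
\end{abstract}

\section{Introduction}

In Winfree's abstract Tile Assembly Model (aTAM)~\cite{Winfree}, tiles attach one at a time to a growing seed. At temperature~2 a tile can be made to wait for two neighbors, which is called \emph{cooperation}. At temperature~1 one matching glue always suffices, and one part of an assembly can influence another only by getting in its way.

The two regimes can be compared through \emph{intrinsic simulation}, in which blocks of tiles of one system represent single tiles of another. There is a temperature-2 tile set that simulates every aTAM system in this sense~\cite{IUSA}. The following theorem says that temperature~1 does not suffice.

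\begin{nunumtheorem}[Meunier, Patitz, Summers, Theyssier, Winslow, Woods~\cite{MPSTWW}]
Some 2D temperature-2 system is simulated by no 2D or 3D temperature-1 system. Hence no 2D or 3D tile set is intrinsically universal at temperature~1 for the aTAM.
\end{nunumtheorem}

Tiles of the simulator that lie in blocks representing empty space are called \emph{fuzz}. The definition of simulation allows fuzz only in blocks adjacent to represented tiles, and the proof in~\cite{MPSTWW} depends on this. It considers a long thin arm, counts the ways in which the simulator can cross a section of the arm, and shortens the arm between two sections that are crossed alike. Once the fuzz may have width logarithmic in the length of the arm, the count exceeds the number of sections and the argument gives nothing.

This matters because 3D temperature-1 systems can run Turing machines when they have room~\cite{CFS}. It is natural to suspect that the theorem reflects only a shortage of working space, and that enough space can replace cooperation. We show that no finite amount of space does, and that an infinite amount does.

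\subsection{Results}

Definitions are in Section~\ref{sec:prelims}. A simulator has \emph{finite fuzz} if none of its infinite producible assemblies represents a finite assembly. The standard definition implies this. So does any rule that keeps the fuzz within distance $f(\alpha)$ of a finite represented assembly~$\alpha$, for an arbitrary function~$f$. Our main result is proved in Section~\ref{sec:negative}.

\begin{theorem}\label{thm:neg}
There is a 2D temperature-2 system $\calT$, with 17 tile types, such that for every $d\ge2$ and at every scale, no $d$-dimensional temperature-1 system with finite fuzz has productions equivalent to those of~$\calT$. Hence no tile set of any dimension is intrinsically universal at temperature~1 for the aTAM with finite fuzz.
\end{theorem}

This contains the theorem quoted above. It also makes no use of the conditions on dynamics in the definition of simulation.

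\subsubsection{Positive results}

One would like to prove Theorem~\ref{thm:neg} with no hypothesis on fuzz at all. That statement is false, even if the conditions on dynamics are restored.

\begin{theorem}\label{thm:pos}
If fuzz is unrestricted, there is a 3D tile set $U$ that is intrinsically universal at temperature~1 for the class of all 2D aTAM systems, of all temperatures. A system with tile set $T$ is simulated at scale $O(|T|)$, with equivalent productions and equivalent dynamics.
\end{theorem}

The proof is in Section~\ref{sec:positive}. For simulators of dimension at least three, Theorems~\ref{thm:neg} and~\ref{thm:pos} settle the role of fuzz. We do not treat two-dimensional simulators with infinite fuzz.

\subsubsection{Other results}

The system in Theorem~\ref{thm:neg} has many terminal assemblies, and the proof uses the requirement that terminal assemblies represent terminal assemblies. Both features are necessary.

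\begin{theorem}\label{thm:other}
There is a 3D tile set that, at temperature~1 and with finite fuzz, can be seeded to represent exactly the producible assemblies of any given 2D system. There is also one that, at temperature~1 and with finite fuzz, can be seeded to have productions equivalent to those of any given directed 2D system.
\end{theorem}

\subsection{Key technical ideas and methods}

With arbitrary finite fuzz, a simulator has no narrow sections at which to pump. We count disjoint infinite paths instead. Finite fuzz forces every infinite path to represent an infinite assembly on its own. For our system this makes all such paths pass through the same blocks, so there can be only boundedly many disjoint ones. On the other hand, we can repeatedly force the simulator to start one more. Baire's category theorem lets us keep each new path while passing to a limit in which the simulation is still unfinished.

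For Theorem~\ref{thm:pos}, we use geometric blocking to read and write memory, following Cook, Fu and Schweller~\cite{CFS}. Running a Turing machine is not enough, however. The simulator must be able to neglect part of the simulated system forever, yet it must never become terminal while doing so. We use one process that may be unfair and a second that is always fair, and we keep them consistent through write-once registers, similar in spirit to sticky bits~\cite{Sticky}.

The fair process must be able to read an arbitrarily large number and still be sure to finish. It does so by a race that can leave an infinite losing branch behind, which is infinite fuzz. The link between fairness, unbounded choice and divergence is classical in programming semantics~\cite{Dijkstra,AptPlotkin}, and it guided both of our proofs.

\subsection{Prior work on noncooperative binding}

The closest work is~\cite{MPSTWW}, whose impossibility theorem has since been extended in several directions. Hendricks, Patitz, Rogers and Summers~\cite{Duples} proved it for temperature-1 simulators that also have domino tiles. Hader and Patitz~\cite{HaderPatitz} proved it for simulators with general geometric hindrance, and for a simulated system that is directed and has a single assembly sequence. Becker, Drake, Patitz and Smith~\cite{Sync} state a version for scaled shapes. These results keep the simulator within bounded distance of the simulated assembly. Theorem~\ref{thm:other} shows that for equivalent productions a directed example cannot survive arbitrary finite fuzz.

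In the plane, Meunier and Woods~\cite{MW} proved that temperature~1 is not intrinsically universal even for itself, and Meunier, Regnault and Woods~\cite{MRW} proved that long paths are pumpable or fragile. These arguments rely on planarity.

\subsection{Prior work on intrinsic universality}

Cooperative universal tile sets exist in 2D~\cite{IUSA} and in 3D~\cite{HKPS}. It was shown in~\cite{MPSTWW} that a 3D temperature-1 tile set simulates all 2D \emph{temperature-1} systems under the standard fuzz condition. Temperature~1 also gains simulation power when attachments are synchronous~\cite{Sync,Rhythm}, whereas Theorem~\ref{thm:pos} keeps the usual asynchronous growth. Fuzz of arbitrary constant radius appears in~\cite{Gomez}. We know of no earlier result on simulating cooperation with unbounded fuzz.

\section{Preliminaries}\label{sec:prelims}

\subsection{Description of the abstract Tile Assembly Model}

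A $d$-dimensional \emph{tile type} is a unit cube with a \emph{glue}, consisting of a label and a nonnegative integer strength, on each side. A \emph{tile} is a tile type together with a position in~$\Z^d$. A \emph{configuration} is a set of tiles at distinct positions, and an \emph{assembly} is a nonempty configuration with connected domain. We write $\alpha\sqsubseteq\beta$ for inclusion. Two configurations are \emph{compatible} if they do not put different types at the same position. The \emph{binding graph} joins adjacent tiles whose abutting glues are equal and of positive strength.

A \emph{tile assembly system} $\calT=(T,\sigma,\tau)$ has a finite tile set $T$, a temperature $\tau\geq1$, and a finite seed assembly $\sigma$ in whose binding graph every cut has strength at least~$\tau$. A tile may attach at an empty position if it binds there with total strength at least $\tau$. We write $\alpha\to\beta$ if $\beta$ results from $\alpha$ by a finite or infinite sequence of attachments. The set $\prodasm{\calT}$ of \emph{producible} assemblies consists of all $\alpha$ with $\sigma\to\alpha$. Those to which no tile can attach are \emph{terminal} and form the set $\termasm{\calT}$. The system is \emph{directed} if it has one terminal assembly. We use three standard facts.

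\begin{itemize}
\item[(F1)] A countable union of pairwise compatible producible assemblies is producible. If $\alpha\sqsubseteq\beta$ are producible, then $\alpha\to\beta$. (Interleave the attachment sequences, skipping tiles already present.)
\item[(F2)] Every producible assembly grows into a terminal one. (Attach tiles in a fair order.)
\item[(F3)] At temperature 1, an assembly containing the seed is producible if and only if its binding graph is connected.
\end{itemize}

\subsection{Simulation definition}

We follow~\cite{MPSTWW}. Let $\calT$ be a 2D system, let $\calS$ be a $d$-dimensional system, and let $m\ge1$ be the \emph{scale}. The \emph{block} of $p\in\Z^2$ is the cube $m(p,0,\dots,0)+\{0,\dots,m-1\}^d$. A \emph{representation function} $R$ is a partial map from the possible contents of a block to the tile types of~$\calT$. It is undefined on the empty block, and once it is defined its value does not change when tiles are added. Applying $R$ to each block of an assembly $\alpha'$ gives the configuration $R^*(\alpha')$ that $\alpha'$ \emph{represents}. The map $R^*$ is monotone. As in~\cite{BM}, the simulated plane occupies one layer of cubes when $d>2$, and tiles outside that layer count as fuzz.

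\begin{definition}
The systems have \emph{equivalent productions} if
\begin{itemize}
\item[(S1)] $R^*(\prodasm{\calS})=\prodasm{\calT}$, and
\item[(S2)] $R^*(\termasm{\calS})=\termasm{\calT}$.
\end{itemize}
They have \emph{equivalent dynamics} if
\begin{itemize}
\item[(S3)] ($\calT$ \emph{follows} $\calS$) $\alpha'\to\beta'$ in $\prodasm{\calS}$ implies $R^*(\alpha')\to R^*(\beta')$, and
\item[(S4)] ($\calS$ \emph{models} $\calT$) for each $\alpha\in\prodasm{\calT}$ there is a set $\Pi\subseteq\prodasm{\calS}$ of assemblies representing $\alpha$ such that, whenever $\alpha\to\beta$, every member of $\Pi$ can grow into an assembly representing $\beta$, and every producible assembly that represents $\alpha$ and can grow to represent $\beta$ can itself be grown from a member of~$\Pi$.
\end{itemize}
\end{definition}

The definition of simulation in~\cite{MPSTWW} consists of (S1)--(S4) and the \emph{fuzz condition}, which says that every nonempty cube of the simulator represents a tile or is adjacent to one that does. (There the fuzz condition is listed as part of equivalent productions.) We replace it by the following, or omit it.

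\begin{definition}
$\calS$ has \emph{finite fuzz} if $R^*(\alpha')$ is infinite for every infinite $\alpha'\in\prodasm{\calS}$.
\end{definition}

A tile set $U$ is \emph{intrinsically universal at temperature 1} for a class if, from each $\calT$ in the class, one can compute a scale, a representation function and a seed $\sigma_\calT$ with which $(U,\sigma_\calT,1)$ simulates~$\calT$.

\section{Temperature 1 with finite fuzz is not intrinsically universal for the aTAM}\label{sec:negative}

\subsection{Proof overview of Theorem~\ref{thm:neg}}

The system $\calT$ grows a nondeterministic path, the \emph{spine}, and a second path, the \emph{runner}, which moves east and climbs cooperatively over any wall that the spine puts in its way. The spine can return arbitrarily late to build a wall near the origin.

Suppose the simulator has represented an infinite spine but only a finite part of the runner. It must be able to finish the runner, and we show that doing so takes a new infinite path. We then let the spine return later and later to block the runner at one fixed position. In the limit the spine never returns, so the runner has no wall to climb, but it has not passed that position either. The runner is again unfinished, and the simulator has one more infinite path than before. Repeating this overfills a block.

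\subsection{Rays}

A \emph{ray} in an assembly is an infinite simple path in its binding graph. In this subsection $\calS$ is any temperature-1 system and $R$ is any representation function.

\begin{lemma}[Limits]\label{lem:limit}
Let $\gamma$ be a finite producible assembly. Suppose that each of the producible assemblies $Z_1,Z_2,\ldots$ contains $\gamma$, and that $Z_n$ has $r$ disjoint paths of length at least $n$ starting in $\gamma$. Then there is a producible assembly $Z$ with $r$ disjoint rays such that, along a subsequence, each tile of $Z$ eventually belongs to $Z_n$ and each tile of $R^*(Z)$ eventually belongs to $R^*(Z_n)$.
\end{lemma}

\begin{proof}
For each $\ell$ there are finitely many possibilities for the first $\ell$ tiles of the $r$ paths. Along a diagonal subsequence the paths therefore converge to $r$ disjoint rays. Let $Z$ be the union of $\gamma$ and these rays. Each finite part of $Z$ eventually lies in $Z_n$. So $Z$ is an assembly, and it is producible by~(F3). The last claim holds because blocks are finite.
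\end{proof}

\begin{lemma}[A new ray]\label{lem:newray}
Let $Z\sqsubseteq Z'$ be producible, and let $R^*(Z)$ be empty at $p$. Suppose there are infinitely many positions $p'$ with the following property: every producible subassembly of $Z'$ that contains all tiles of $Z'$ in the block of $p'$ represents a tile at $p$. Then $Z'$ has a ray disjoint from~$Z$.
\end{lemma}

\begin{proof}
Give each tile of $Z'\setminus Z$ a parent, namely a neighbor in the binding graph that is closer to~$Z$. For such a position $p'\ne p$, take $Z$, the tiles of $Z'$ in the block of $p'$, and all their ancestors. This assembly is producible by (F3), so it represents a tile at $p$. Since $Z$ does not, some tile of $Z'\setminus Z$ in the block of $p$ has a descendant in the block of~$p'$.

The block of $p$ is finite, so one of its tiles in $Z'\setminus Z$ has infinitely many descendants. K\"onig's lemma gives a ray among them.
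\end{proof}

\subsection{The simulated tile set}

Let $\calT$ have temperature 2 and the 17 tile types below, with the seed at $(0,0)$. Here $u$ and $v$ range over the directions $N,E,S,W$, with $v$ not opposite to $u$, which gives twelve \emph{spine} types. The last four rows are the \emph{runner} types. The glues $\mathsf{step}$, $\mathsf{wall}$ and $\mathsf{end}$ have strength~1, and the other listed glues have strength~2. Unlisted sides have strength~0.

\begin{center}
\begin{tabular}{lll}
\hline
type & input glues & output glues\\
\hline
seed & none & $g_E$ east, $\mathsf{start}$ north\\
$\spn_{uv}$ & $g_u$ on the side opposite to $u$ & $g_v$ on side $v$\\
 & & (also $\mathsf{wall}$ west on $\spn_{NN}$)\\
 & & (also $\mathsf{end}$ west on $\spn_{NE}$)\\
corner & $\mathsf{start}$ south & $\mathsf{go}$ east, $\mathsf{step}$ north\\
flat & $\mathsf{go}$ west & $\mathsf{go}$ east, $\mathsf{step}$ north\\
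climb & $\mathsf{step}$ south, $\mathsf{wall}$ east & $\mathsf{step}$ north\\
top & $\mathsf{step}$ south, $\mathsf{end}$ east & $\mathsf{start}$ north\\
\hline
\end{tabular}
\end{center}

Output glues match only input glues, and the inputs of each type other than the seed have total strength exactly~2. By induction, every tile attaches by all of its inputs, and no input glue ever faces an empty position. The seed and the spine tiles thus form a self-avoiding path, the \emph{spine}.

A corner or flat tile at $(x,y)$ can be followed by a climb or top tile only if $(x+1,y+1)$ holds $\spn_{NN}$ or $\spn_{NE}$. In that case the spine also occupies $(x+1,y)$. So each runner tile has at most one successor, and the runner tiles form a path, the \emph{runner}. A producible subassembly that contains a runner tile contains all earlier ones. If we fix a spine and attach only runner tiles, growth is deterministic, and we call the result the \emph{runner of that spine}.

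We use a family of spines indexed by sequences of positive even integers; see Figure~\ref{fig:hooks}. For $u=(a_1,\dots,a_k)$ we define a spine $s(u)$ and a height function $H_u$ on the columns $x\geq1$. The spine $s(u)$ ends at $(a_k,2k)$ with its output facing east, where $a_0=0$. For the empty sequence, $s(u)$ is the seed and $H_u\equiv1$. To append $a$ to $u$, put $b=\max(a_k,a)+2$ and $h=H_u(a)$, and extend the spine by the \emph{hook}
\[
(a_k,2k)\to(b,2k)\to(b,2k+1)\to(a+1,2k+1)\to(a+1,h)\to(a,h)\to(a,2k+2).
\]
Each arrow is a straight segment, and the fourth may have length zero. Set $H_{ua}(x)=H_u(x)$ for $x<a$, and $H_{ua}(x)=2k+3$ for $x\ge a$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.4]
\draw[very thick,->] (0,0)--(6,0)--(6,1)--(4,1)--(4,2)--(10,2)--(10,3)--(8,3)--(8,4)--(8.8,4);
\draw[thick,dashed,->] (0,0)--(0,1)--(3,1)--(3,3)--(7,3)--(7,5)--(12,5);
\fill (0,0) circle (0.22);
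\begin{scope}[xshift=16cm]
\draw[very thick,->] (0,0)--(6,0)--(6,1)--(4,1)--(4,2)--(10,2)--(10,3)--(8,3)--(8,4)--(10,4)--(10,5)--(3,5)--(3,1)--(2,1)--(2,6)--(2.8,6);
\draw[thick,dashed,->] (0,0)--(0,1)--(1,1)--(1,7)--(12,7);
\fill (0,0) circle (0.22);
\end{scope}
\end{tikzpicture}
\caption{The spines $s(4,8)$ and $s(4,8,2)$, solid, with their runners, dashed.}\label{fig:hooks}
\end{figure}

\begin{lemma}\label{lem:hooks}
The path $s(u)$ is self-avoiding, and its tiles in each column $x\geq1$ lie below row $H_u(x)$. Its runner is infinite and enters each column $x\ge1$ with a flat tile at $(x,H_u(x))$. Appending $a$ to $u$ does not change the runner up to and including its tile at $(a-1,H_u(a))$.
\end{lemma}

\begin{proof}
We use induction on $k$. By construction, $H_u$ is nondecreasing, equals $2k+1$ from column $\max(a_k,1)$ on, and satisfies $H_u(a+1)=H_u(a)$ for even $a$. Also, the last tile of $s(u)$ is its only tile in row $2k$ or above.

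The first segment of the hook is therefore free, and it lies below the graph of $H_u$. The rest of the hook lies on or above that graph, in columns $x\geq a$ and rows at most $2k+2$. This proves the first assertion.

The hook does not disturb the old runner before it reaches its flat or corner tile at $(a-1,h)$. The runner is then blocked by the spine tile at $(a,h)$. Above that tile is a column of zero or more tiles $\spn_{NN}$, followed by $\spn_{NE}$ in row $2k+2$. The runner climbs beside this column, places a corner at $(a-1,2k+3)$, and continues east forever.
\end{proof}

For an infinite sequence $w$, let $w|n$ be its prefix of length $n$, and let $s(w)=\bigcup_n s(w|n)$. Let $\omega(w)$ be $s(w)$ together with its runner. No spine tile can attach to $s(w)$. So by (F1), $\omega(w)$ is the only terminal assembly containing $s(w)$, and it contains every producible assembly compatible with~$s(w)$.

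\begin{lemma}\label{lem:runner}
The runner of $\omega(w)$ is infinite. Moreover, let $c$ be positive and even, let $q=(c,H_u(c))$, and let $w$ extend $u$ by entries greater than $c$. Then $\omega(w)$ has a flat tile at $q$, while for every $n\geq|u|$ the spine of the sequence $(w|n,c)$ occupies~$q$.
\end{lemma}

\begin{proof}
Suppose the runner of $\omega(w)$ is finite. Choose $n$ so that $s(w|n)$ contains every tile of $s(w)$ within distance 2 of it. It is then a prefix of the infinite runner of $s(w|n)$, whose next tile can also attach to $\omega(w)$. This is a contradiction.

Entries greater than $c$ change neither the height at column $c$ nor, by Lemma~\ref{lem:hooks}, the runner up to $q$. A subsequent hook with entry $c$ passes through~$q$.
\end{proof}

\subsection{Invalid simulation of $\calT$}

Suppose that a $d$-dimensional temperature-1 system $\calS$ has finite fuzz and satisfies (S1) and (S2) for $\calT$ at scale $m$. Call $Z\in\prodasm{\calS}$ \emph{stalled on $w$} if $R^*(Z)$ contains $s(w)$ and only finitely many runner tiles.

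\begin{lemma}\label{lem:few}
An assembly stalled on $w$ has at most $m^d$ disjoint rays.
\end{lemma}

\begin{proof}
Take a ray of the stalled assembly $Z$, and add the seed and a finite path connecting the two. The result is infinite, and it is producible by (F3). By finite fuzz it represents an infinite producible subassembly of $R^*(Z)$. That subassembly has finitely many runner tiles, so it contains all of $s(w)$. Hence the ray meets the blocks of all but finitely many tiles of $s(w)$.

Any $m^d+1$ rays therefore meet a common block. The block has only $m^d$ positions, so the rays are not disjoint.
\end{proof}

Let $X(u,c)$ be the set of infinite sequences that extend $u$ by even entries that are at least $c$. It is a product of countable discrete spaces, so Baire's category theorem applies in the following form. If $X(u,c)$ is a countable union of sets, then there is an extension $u'$ of $u$, by entries at least $c$, such that one of these sets is dense in $X(u',c)$.

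\begin{lemma}\label{lem:many}
For each $r\geq1$ there are $u$ and $c$ such that, for every $w\in X(u,c)$, some assembly stalled on $w$ has $r$ disjoint rays.
\end{lemma}

\begin{proof}
For $r=1$, take $u$ empty and $c=2$. By (S1), each $s(w|n)$ is represented by a producible assembly. These assemblies contain arbitrarily long paths starting in the seed. Lemma~\ref{lem:limit} gives a producible $Z$ with a ray and with $R^*(Z)\sqsubseteq s(w)$. By finite fuzz, $R^*(Z)$ is infinite, so it equals $s(w)$.

Now suppose that $u$ and $c$ work for $r$.

\emph{Adding a ray.} For $w\in X(u,c)$, let $Z(w)$ be stalled on $w$ with $r$ disjoint rays. Grow it into a terminal assembly $Z'(w)$. By (S2), $Z'(w)$ represents $\omega(w)$. Let $p$ be the position of the first runner tile of $\omega(w)$ missing from $R^*(Z(w))$. There are infinitely many later runner tiles. By (S1), any producible subassembly of $Z'(w)$ that represents one of them also represents a tile at $p$. So Lemma~\ref{lem:newray} applies, and $Z'(w)$ has $r+1$ disjoint rays.

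\emph{Fixing where the rays start.} Choose a finite producible $\gamma(w)\sqsubseteq Z'(w)$ containing the first tiles of these rays. There are countably many finite assemblies. By Baire's theorem there are $\gamma$ and $u'$ such that $E=\{w:\gamma(w)=\gamma\}$ is dense in $X(u',c)$. We claim that $u'$ and $c+2$ work for $r+1$.

\emph{Stalling the runner again.} Let $w\in X(u',c+2)$ and $q=(c,H_{u'}(c))$. For each $n\ge|u'|$, choose $w_n\in E$ beginning with $(w|n,c)$. Apply Lemma~\ref{lem:limit} to $\gamma$ and the assemblies $Z'(w_n)$. We obtain a producible $Z$ with $r+1$ disjoint rays such that, along a subsequence, each tile of $\beta=R^*(Z)$ eventually belongs to $\omega(w_n)$.

Each tile of $s(w)$ also eventually belongs to $\omega(w_n)$. So $\beta$ is compatible with $s(w)$, and hence $\beta\sqsubseteq\omega(w)$. By Lemma~\ref{lem:runner}, every $\omega(w_n)$ has a spine tile at $q$, so $\beta$ lacks the flat tile that $\omega(w)$ has there. The runner of $\beta$ is therefore finite. But $\beta$ is infinite by finite fuzz, so it contains $s(w)$. Thus $Z$ is stalled on~$w$.
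\end{proof}

Lemma~\ref{lem:many} with $r=m^d+1$ contradicts Lemma~\ref{lem:few}. This proves Theorem~\ref{thm:neg}.\qed

\section{3D temperature 1 with infinite fuzz simulates the 2D aTAM}\label{sec:positive}

We prove Theorem~\ref{thm:pos} in two stages. Sections~\ref{sec:tokens} and~\ref{sec:gadgets} show that a 3D temperature-1 tile set can run ten asynchronous Turing machines that interact by occupying shared positions. Sections~\ref{sec:construction} and~\ref{sec:correct} give one program for these machines and prove that it simulates every 2D system.

\subsection{Token systems}\label{sec:tokens}

A \emph{token system} has finite sets of \emph{states} and \emph{sites}, a site assigned to each state, a start state $q_0$, and finitely many \emph{rules} $(q,u,q')$ with $u\in\Z^3$. Points of $\Z^3$ are called \emph{cells}, and every cell has its own copy of every site. A \emph{token} $(q,v)$ occupies the site of $q$ in cell~$v$.

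A \emph{walk} is a finite sequence of tokens starting with $(q_0,0)$, in which $(q,v)$ may be followed by $(q',v+u)$ if $(q,u,q')$ is a rule. A \emph{run} is a nonempty prefix-closed set of walks, no two of which end on the same site of the same cell. A run is \emph{maximal} if no walk can be added to it.

\begin{lemma}\label{lem:wiring}
For every token system there are an integer $m_0$, a 3D temperature-1 system with a single seed tile, and monotone maps $C\mapsto[C]$ from runs to producible assemblies and $\alpha\mapsto\run(\alpha)$ back, such that:
\begin{enumerate}
\item $\run([C])=C$ and $[\run(\alpha)]\sqsubseteq\alpha$, and $\alpha$ is finite if and only if $\run(\alpha)$ is;
\item if $\alpha$ is terminal, then $\run(\alpha)$ is maximal;
\item each site of cell $v$ has a \emph{center} at a fixed offset in the cube $m_0v+\{0,\dots,m_0-1\}^3$. The assembly $\alpha$ has a tile at the center exactly when the site is occupied in $\run(\alpha)$, and the type of that tile determines the state.
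\end{enumerate}
\end{lemma}

\begin{proof}
For each site of each cell, take a center vertex, a binary in-tree leading to it, and a binary out-tree leading from it. The in-tree has a leaf for each rule entering a state of the site, and the out-tree has a leaf for each rule leaving one. For each rule $(q,u,q')$, add an edge from its out-leaf in cell $v$ to its in-leaf in cell $v+u$. This is a periodic directed graph of degree at most three.

Arcs in general position in three dimensions are disjoint. So the finite quotient graph can be drawn without crossings in the torus $\mathbb R^3/\Z^3$, with each edge having its prescribed displacement. Approximating this drawing on a fine grid embeds the graph in $\Z^3$ with some period $m_0$, with edges as disjoint directed lattice paths.

A tile type records a position of this embedding modulo $m_0$, one incoming side, and a state. Its glues have strength~1 and record their lattice edge modulo $m_0$, its direction, and a state. The tile passes its state forward, with two exceptions. In an out-tree, state $q$ is passed only toward leaves of rules leaving $q$. At the out-leaf of the rule $(q,u,q')$, the state changes to~$q'$. The seed is the center of the start token and has no incoming side.

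Outputs match only inputs, and the single input of each tile is occupied by its parent. Hence every producible assembly is a tree growing forward along the embedding. The tile path to an occupied center spells a walk, and $\run(\alpha)$ is the set of these walks. Conversely, let $[C]$ be the union of the tile paths of the walks of $C$. These are compatible because at most one walk ends at each center. Each occupied center accounts for boundedly many tiles, so (1) and (3) follow.

For (2), suppose that a walk of $\run(\alpha)$ can be extended to an unoccupied site. Follow the route of that rule between the two centers, and take its last occupied position. A tile can attach at the next position of the route, so $\alpha$ is not terminal.
\end{proof}

\subsection{Processes and read-write gadgets}\label{sec:gadgets}

We use ten \emph{lanes}: the scout lanes $A_0,\dots,A_4$ and the finisher lanes $B_0,\dots,B_4$. Each hosts at most one \emph{process}, a walk that executes a fixed nondeterministic multitape Turing machine. Each lane has its own sites. It will visit each cell a bounded number of times, so we can give each visit separate sites. A nondeterministic choice is made by offering several states on the same site, and a walk branches by offering states on different sites.

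\paragraph{Marks.}
A \emph{mark} with values in a finite set $V$ consists of $|V|$ sites in a cell. To write $v$, a walk passes through all of them except site $v$. To read the mark later, it offers a move to each of them, and only site $v$ is free. This is the blocking technique of~\cite{CFS}. A mark is always read by a continuation of the walk that wrote it, and it is read at most once. When a value is needed several times, several copies are written.

\paragraph{Tapes.}
Let $z_0=0,z_1,z_2,\ldots$ enumerate $\Z^2$ along the square spiral. The cells of height zero form the \emph{floor}. After $t$ machine steps, tape square $j\le t$ is stored as a mark in cell $(z_j,t-j)$. The mark records the symbols and heads at that square, whether $j=0$ or $j=t$, and the directions to the neighboring squares along the spiral. The sides of the spiral have lengths $1,1,2,2,3,3,\ldots$, so an extra tape with a shuttling head can supply one new direction per step.

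Step $t+1$ consists of two passes over the cells $(z_j,t+1-j)$. On the outward pass the walk reads the mark just below each cell and collects the symbols under the heads. It writes a temporary copy of each mark, noting any heads on the preceding square. It reaches the new floor cell $(z_{t+1},0)$ and chooses a transition. On the inward pass it reads the copies and writes the updated marks. Each cell $(z_j,h)$ is used in the passes of just one step, namely step $j+h$.

A process may also \emph{fork} at the end of a step, continuing in its own lane and in some unused ones. To allow this, it writes every mark once for each lane that will descend from it.

\paragraph{Probes and locks.}
A process can visit any floor cell $(z_j,0)$, as follows. The machine moves a dedicated head to square $j$. When the inward pass reaches that square, the walk descends the column, acts on the floor, and climbs back. It recognizes the floor by marks, written during earlier passes, that say whether a cell has height zero. It recognizes the end of the climb by marks written on the way down. We call this a \emph{probe}. There are finitely many kinds of probe, each with its own sites and marks, and each lane will use each kind at most once per column.

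Finitely many sites are shared by all lanes. A \emph{lock} is such a site in a floor cell, and its \emph{kind} is the site. A process \emph{takes} a lock by passing through it. If the lock is already occupied, the process is stuck forever. One kind is reserved for \emph{named} locks: a name is a finite object coded by a number $n$, and its lock lies in cell $(n,0,0)$.

\paragraph{Registers.}
For each ordered pair of distinct lanes $\lambda,\mu$ and all $c,k\in\N$, let $(\lambda,\mu;c,k)$ be the lock of kind $(\lambda,\mu)$ in cell $(k,c,0)$. We call $c$ a \emph{register}. Put
\[
L(\lambda,\mu;c,n)=\{(\lambda,\mu;c,k):k<n\}\cup\{(\mu,\lambda;c,n)\}.
\]
The sets $L(\lambda,\mu;c,n)$ and $L(\mu,\lambda;c,n')$ are disjoint if and only if $n=n'$.

A scout lane $\lambda$ \emph{asserts} $c=n$ by taking $L(\lambda,\mu;c,n)$, first for the four other scout lanes $\mu$ and then for the five finisher lanes~$\mu$. The assertion is \emph{complete} when its last lock is taken.

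A finisher lane $\lambda$ \emph{reads} $c$ by probing to $(0,c,0)$ and moving east along the floor. At $(k,c,0)$ it marks whether $k=0$ and splits into two branches.
\begin{itemize}
\item The \emph{go} branch takes $(\lambda,\mu;c,k)$ for all scout lanes $\mu$ and moves on to $k+1$.
\item The \emph{stop} branch takes $(\mu,\lambda;c,k)$ for all scout lanes $\mu$ and heads back west. In each of the cells $k,k-1,\dots,0$ of the row, it first occupies a \emph{return} site, common to all branches of this read. It then marks whether this is the cell where it stopped, and reads whether it has reached cell~$0$.
\end{itemize}
At most one branch occupies the return site in cell $0$. If the branch that stopped at $n$ does so, the read is \emph{complete} with value $n$. That branch holds $L(\lambda,\mu;c,n)$ for all scout lanes $\mu$. It alone climbs back and continues the process, which learns $n$ by probing the marks in cells $0,\dots,n$. Each lane will assert or read each register at most once.

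\begin{lemma}\label{lem:registers}
In any run, a complete assertion has the same value as every other complete assertion or read of that register. In a maximal run, every read that starts is completed.
\end{lemma}

\begin{proof}
The first claim follows from the disjointness criterion. For the second, consider a read of $c$ by $\lambda$. A scout lane $\mu$ that holds a lock of kind $(\lambda,\mu)$ or $(\mu,\lambda)$ for $c$ has already finished the first half of its assertion. So all such lanes assert the same value $n$. Put $n=0$ if there are none.

These lanes hold no lock needed by the branch that stops at $n$, and different branches of the read use different locks. By maximality, some return site is occupied. Again by maximality, the westernmost occupied return site is in cell~$0$.
\end{proof}

Thus, in a maximal run, a process continues forever unless its machine halts or it gets stuck at a lock outside a read.

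\subsection{Construction details}\label{sec:construction}

Let $\calT=(T,\sigma,\tau)$ now be an arbitrary 2D system. The program does not depend on $\calT$; it finds a description of $\calT$ on its tape.

\subsubsection{Scale factor and representation function}

Put $\kappa=10|T|$ and $m=\kappa m_0$, and number the pairs (lane, tile type) from $0$ to $\kappa-1$. A further kind of lock is reserved for \emph{painting}, and the state that occupies such a lock carries a color. Let $i$ be the number of $(\lambda,t)$. Lane $\lambda$ \emph{paints} the tile $(p,t)$ by taking the painting lock in the floor cell
\[
\kappa p+(\min(i,i'),\max(i,i'))
\]
for $i'=i$ and for every $i'$ whose tile type differs from $t$. It uses color $0$ if $i\le i'$ and color $1$ otherwise. The paint is \emph{complete} when its last lock is taken. Two paints of different types at $p$ need a common lock, in opposite colors. Paints of the same tile in different lanes use disjoint locks.

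Let $R$ map a block to $t$ if, for some $i=(\lambda,t)$, the centers of all these locks hold tiles of the prescribed colors. This property persists when tiles are added, and it cannot hold for two types at once. So $R$ is a representation function. It is undefined on all cubes off the floor layer. Writing $\rep(C)$ for the set of tiles whose paints are complete in the run $C$, we have $R^*(\alpha)=\rep(\run(\alpha))$.

\subsubsection{Teams}

The work is done by \emph{teams} of two processes, a \emph{scout} and a \emph{finisher}. The scout can paint any producible assembly, while the finisher always heads for a terminal one. To satisfy (S4), a new team can stop the existing processes, repaint what they have painted, and continue in any direction. A scout that has already run forever cannot be stopped, so the new team may \emph{follow} it instead.

Index the registers by pairs $(e,j)\in\N^2$. An \emph{oracle} assigns a natural number to each register. Each process of a team has a \emph{script}, a deterministic oracle algorithm that produces an infinite sequence of \emph{actions}, numbered from $0$. An action is a paint or a query to a register. Fix a computable enumeration of $\Z^2$, and let $\Lambda_j$ be the set of its first $j$ positions.

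Teams are natural numbers. We define them by induction, together with their guides and scripts. Team $0$ has $D_0=\emptyset$, $\xi_0=\emptyset$ and an empty prelude, and follows nobody. A team $e>0$ is the code of the following data, in a coding for which $e$ exceeds every number occurring in the data:
\begin{itemize}
\item a set $D_e$ of at most four teams, including $0$;
\item a \emph{cutoff} $n_e(P)\in\N$ for each process $P$ of each team in $D_e$, except for at most one scout, which is \emph{followed};
\item a finite partial oracle $\xi_e$.
\end{itemize}
The data must satisfy three decidable conditions.
\begin{itemize}
\item[(V1)] The partial oracle $\xi_e$ extends $\xi_f$ for all $f\in D_e$. For each $P$ with a cutoff, it answers all queries among the first $n_e(P)$ actions of $P$.

The \emph{list} of such a $P$ is the sequence of tiles painted in those actions. The list of a followed scout is the prelude of its team.
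\item[(V2)] The lists never put two different types at one position.

The \emph{prelude} of $e$ is the concatenation of the lists, in decreasing order of team and with the longer list first within a team, with repetitions deleted. Let $\pi_e$ be $\sigma$ together with the prelude. By (F1), the prelude is a valid order of attachments to $\sigma$.
\item[(V3)] If $e$ follows the scout of $f$, let $J$ be least with $\dom\pi_e\subseteq\Lambda_J$. Then $\xi_e$ answers all queries made in computing term $J$ of the guide of $f$, and that term is compatible with $\pi_e$.
\end{itemize}

\subsubsection{Guides and scripts}

Fix an oracle $x$ extending $\xi_e$. The \emph{guide} of $e$ is a sequence $g_0\sqsubseteq g_1\sqsubseteq\cdots$ of finite producible assemblies. Its union $G_e^x$ will agree with $g_j$ on $\Lambda_j$, at empty positions as well as occupied ones.

Let $(g'_j)$ be the guide of the team whose scout $e$ follows, or let $g'_j=\sigma$ if there is none. Let $G'$ be its union. Compatibility of a finite configuration with $G'$ can be decided by computing $g'_J$ for a large enough $J$.

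Put $g_0=\pi_e$. Given $g_j$, decode $x(e,j)$ as a finite configuration $h$, using a fixed computable surjection. Put $g_{j+1}=h$ if $h$ is producible, contains $g_j\cup g'_{j+1}$, agrees with $g_j$ on $\Lambda_j$, and is compatible with $G'$. Otherwise put $g_{j+1}=g_j\cup g'_{j+1}$.

By (V3) and induction, every $g_j$ is compatible with $G'$ and is producible. In both cases $g_{j+1}$ agrees with $g_j$ on $\Lambda_j$. In the second case this is because $\Lambda_0$ is empty, while for $j\geq1$ we have $g'_j\sqsubseteq g_j$ and $g'_{j+1}$ agrees with $g'_j$ on $\Lambda_j$. So the guide has the required properties, and $\pi_e\cup G'\sqsubseteq G_e^x$.

Each script keeps track of its own assembly, consisting of $\sigma$ and the tiles it has painted. It first paints the prelude in order and then runs rounds $j=1,2,\ldots$.
\begin{itemize}
\item In round $j$ the \emph{scout} computes $g_j$ and paints the tiles of $g_j$ that it lacks, in a canonical valid order.
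\item The \emph{finisher} does the same. Then, as long as some tile can attach to its assembly at a position of $\Lambda_j$, it paints the first such tile.
\end{itemize}
A register that lies in $\dom\xi_e$, or that the script has queried before, is looked up in memory, and this is not an action. Every round queries a new register, so there are infinitely many actions. Team $e$ involves only registers $(f,j)$ with $f\le e$, and $\xi_e$ involves only those with $f<e$.

\begin{lemma}\label{lem:scripts}
Under an oracle $x$ extending $\xi_e$, the scout's script builds $G_e^x$, and the finisher's script builds a terminal assembly $\Omega_e^x\sqsupseteq G_e^x$. Both pass only through producible assemblies. If $\beta$ is producible and contains $\pi_e\cup G'$, then $x$ can be changed on the registers $(e,j)$ alone so that $G_e^x=\beta$.
\end{lemma}

\begin{proof}
An extra tile of the finisher in round $j$ lies at a position of $\Lambda_j$ that is empty in $g_j$, and hence in $G_e^x$. So it never conflicts with the guide, and the finisher's assembly stays producible. If a tile could attach to the limit at $p$, then it could attach at the end of some round $j$ with $p\in\Lambda_j$, which is impossible.

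For the last claim, put $h_0=\pi_e$. Choose a finite producible $h_{j+1}\sqsubseteq\beta$ containing $h_j$, $g'_{j+1}$ and the tiles of $\beta$ in $\Lambda_{j+1}$. Let $x(e,j)$ code $h_{j+1}$. Then $g_j=h_j$ for all $j$.
\end{proof}

\subsubsection{Seed structure and admission}

The program begins in lane $A_0$. It guesses a description of a system, paints that system's seed, and forks into $A_0,B_0,A_1,\dots,A_4$. Let $C_\calT$ be the finite run in which it has guessed $\calT$ and is about to fork. The seed of the simulator is $[C_\calT]$, and $U$ is the tile set given by Lemma~\ref{lem:wiring}. By (F3), the assemblies producible from this seed are those assemblies of the lemma that contain it. From now on, all runs contain $C_\calT$.

Team $0$ is \emph{admitted} from the start and runs in $A_0$ and $B_0$. For $s=1,\dots,4$, the pair $A_s,B_s$ is called \emph{slot $s$}. The process in $A_s$ begins as a \emph{candidate} and does the following.
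\begin{enumerate}
\item It guesses a number $e>0$ digit by digit, and halts unless $e$ is a team.
\item It takes the named locks $\mathrm{name}(e,i)$ for $i=1,\dots,4$, and $\mathrm{name}(f,s)$ for all $f<e$ outside $D_e$.
\item It asserts every value of $\xi_e$.
\item For each process $P$ with a cutoff, it takes the named lock $\mathrm{gate}(P,n_e(P),s)$. It does so in increasing order of team, with the scout before the finisher.
\end{enumerate}
Once its last gate is taken, team $e$ is \emph{admitted}. The candidate then forks into the scout of $e$ in $A_s$ and the finisher of $e$ in $B_s$. By step~2, no team is admitted in two slots.

Each process $P$ of an admitted team executes its script. Before starting action $n$, it takes $\mathrm{gate}(P,n,i)$ for $i=1,\dots,4$. A finisher answers a query by reading the register. A scout answers it by guessing a value and asserting it.

\subsection{Correctness}\label{sec:correct}

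\begin{lemma}\label{lem:safe}
Let $C$ be a run and let $e$ be its largest admitted team.
\begin{enumerate}
\item If $f<f'$ are admitted, then $f\in D_{f'}$. A process of $f$ with cutoff $n$ in $f'$ starts at most $n$ actions.
\item Some oracle $x$ agrees with all complete assertions and reads.
\item Every tile whose paint has started belongs to $\Omega_e^x$, and $\rep(C)$ is producible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $s$ be the slot of $f'$. If $f\notin D_{f'}$, then $f>0$ and both teams would hold $\mathrm{name}(f,s)$. The bound on actions holds because $f'$ has taken the gate before action~$n$.

(2) By Lemma~\ref{lem:registers}, only two reads could disagree. Let $P$ be the finisher of an admitted team $f<e$. It starts at most $n_e(P)$ actions. By induction, these are the first actions of its script under $\xi_e$. Indeed, by (V1) each query among them is to a register that $e$ has asserted, so a complete read returns the value in $\xi_e$. Thus all complete reads, other than those of the finisher of $e$, agree with a complete assertion. This proves (2).

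(3) The oracle $x$ extends $\xi_f$ for every admitted $f$, and every process follows its script under $x$. A process with a cutoff in $e$ paints only tiles of $\pi_e$. A followed scout paints only tiles of $G'$. The processes of $e$ paint only tiles of $\Omega_e^x$, which contains $\pi_e\cup G'$. So $\rep(C)$ is a union of compatible producible assemblies.
\end{proof}

\begin{lemma}\label{lem:live}
If $C$ is maximal, then $\rep(C)$ is terminal.
\end{lemma}

\begin{proof}
Let $P$ be the finisher of the largest admitted team $e$. Its reads complete by Lemma~\ref{lem:registers}. Its paints are never blocked, by Lemma~\ref{lem:safe}(3).

Suppose it is stuck at $\mathrm{gate}(P,n,s)$. That lock is held by the candidate in slot $s$, whose team is larger than $e$ and so is not admitted. By maximality, the candidate is stuck at a later gate in step~4. That gate belongs to a process of a team larger than $e$, and only that process can be holding it. Its team is therefore admitted, contradicting the choice of~$e$.

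So $P$ completes all of its actions, and $\rep(C)=\Omega_e^x$.
\end{proof}

The next lemma gives (S4). Its main point is that, although there are only four slots, one can always be freed without losing a painted tile.

\begin{lemma}\label{lem:free}
Every run $C$ contains a run $C'$ with $\rep(C')=\rep(C)$ such that, for every producible $\beta\sqsupseteq\rep(C)$, some run containing $C'$ represents $\beta$.
\end{lemma}

\begin{proof}
Call a process \emph{infinite} if it completes infinitely many actions. If some finisher is infinite, then $\rep(C)$ is terminal and we take $C'=C$. Assume that no finisher is infinite. We shrink $C$ in three steps, none of which changes $\rep(C)$. Any prefix-closed subset of a run that contains $C_\calT$ is a run, so Lemma~\ref{lem:safe} applies throughout.

\emph{Removing unfinished work.} Delete all candidates that are not admitted, and all losing branches of reads. Cut each finite process back to the moment it completed its last action, or to its admission if it completed none. Every lock still held now belongs to $C_\calT$, to a complete admission, or to a complete action and the gates before it.

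\emph{Leaving at most one infinite scout.} Suppose there is an infinite scout, and let $f$ be the largest team that has one. By Lemma~\ref{lem:safe}(1), any other infinite scout is followed by $f$. Its tiles are then also painted by the scout of $f$, so we delete all its actions.

\emph{Freeing a slot.} Suppose that the four slots hold teams $e_1<e_2<e_3<e_4$. There are two cases.

If a process of $e_3$ has painted the whole prelude of $e_3$, choose one of $e_1,e_2$ whose scout $e_3$ does not follow. Everything that team has painted lies in the prelude of $e_3$, so we delete the team.

Otherwise, the tiles painted by $e_3$ form a prefix $\ell$ of its prelude. Since $D_{e_4}$ has at most four members, Lemma~\ref{lem:safe}(1) gives $D_{e_4}=\{0,e_1,e_2,e_3\}$. The prelude of $e_4$ therefore begins with the longer of the two lists for $e_3$. That list has length at least $|\ell|$, so it begins with~$\ell$. If a process of $e_4$ has painted all of $\ell$, delete $e_3$. If not, everything $e_4$ has painted lies in $\ell$, and we delete $e_4$.

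Let $C'$ be the resulting run, let $s$ be a free slot, and let $x$ be an oracle for $C'$ as in Lemma~\ref{lem:safe}. We define a new team $e$. Let $D_e$ consist of the teams admitted in $C'$. The cutoff of each finite process is its number of complete actions, and the infinite scout, if there is one, is followed. Let $\xi_e$ be the restriction of $x$ to a finite set of registers that includes all those required in (V1) and (V3). The compatibility requirements in (V2) and (V3) hold because all the tiles involved lie in $\rep(C')$. So $e$ is a team, it exceeds every team in $C'$, and $\pi_e\cup G'\sqsubseteq\rep(C')$.

Now let $\beta\sqsupseteq\rep(C')$ be producible. No register $(e,j)$ has been used in $C'$. By Lemma~\ref{lem:scripts}, we may change $x$ on those registers so that $G_e^x=\beta$. Let the candidate in slot $s$ guess $e$ and be admitted, and let its scout run forever, guessing according to $x$. Every lock that this requires is free:
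\begin{itemize}
\item The locks $\mathrm{name}(e,i)$ and the gates of the new scout could be held only by a team at least as large as $e$.
\item For $f\notin D_e$, the lock $\mathrm{name}(f,s)$ could be held only by team $f$ or by slot $s$, and both are absent.
\item No finite process $P$ has taken a gate for its action $n_e(P)$.
\item All register locks held in $C'$ belong to complete operations that agree with $x$.
\item All painting locks held in $C'$ belong to tiles of $\beta$.
\end{itemize}
The resulting run contains $C'$ and represents $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
The tile set $U$ is fixed. The seed, the function $R$ and the scale $m=10|T|m_0$ are computable from $\calT$. We pass between runs and assemblies by Lemma~\ref{lem:wiring}.

Condition (S1) follows from Lemma~\ref{lem:safe}, together with Lemma~\ref{lem:free} applied to $C_\calT$. Terminal assemblies represent terminal assemblies by Lemma~\ref{lem:live}. Conversely, a terminal assembly of $\calT$ is represented by some producible assembly, and hence by any terminal extension of it. This gives (S2). Condition (S3) follows from (S1), the monotonicity of $R^*$, and (F1).

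For (S4), let $\Pi$ consist of the producible assemblies that represent $\alpha$ and can grow to represent every $\beta$ with $\alpha\to\beta$. Let $\alpha''$ be any producible assembly representing $\alpha$, and apply Lemma~\ref{lem:free} to $\run(\alpha'')$. Then $[C']\sqsubseteq\alpha''$, and (F1) gives both $[C']\in\Pi$ and $[C']\to\alpha''$.
\end{proof}

\subsection{Simulations with finite fuzz}

\begin{proof}[Proof of Theorem~\ref{thm:other}]
We use the same seed structure and painting, but no teams or registers. For the first claim, run a single process. It repeatedly lists the finitely many tiles that can attach to its assembly, chooses one nondeterministically, and paints it. It halts if there are none. Its runs represent exactly the producible assemblies of $\calT$.

For the second claim, fork a second process that always paints an attachable tile at the earliest possible position in our enumeration of $\Z^2$, and halts if there is none. This order is fair. All producible assemblies of a directed system are compatible, so (S1) still holds and no paint is ever blocked. In a maximal run the second process therefore paints the terminal assembly, which gives (S2).

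In both programs, a process takes finitely many steps between consecutive paints. An infinite run thus paints infinitely many tiles, so the fuzz is finite.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AptPlotkin}
K.~R. Apt and G.~D. Plotkin. Countable nondeterminism and random assignment. \emph{Journal of the ACM}, 33:724--767, 1986.

\bibitem{Rhythm}
F.~Becker, P.~Drake, B.~Durbin, N.~Ollinger, B.~Orlina, and M.~J. Patitz. The rhythm of the tiles: narrow and low temperature computation and simulation in synchronous tile self-assembly. arXiv:2610.17112, 2026.

\bibitem{Sync}
F.~Becker, P.~Drake, M.~J. Patitz, and R.~Smith. Powers and limitations of synchronous self-assembly. arXiv:2605.27604, 2026.

\bibitem{BM}
F.~Becker and P.-\'E. Meunier. It's a tough nanoworld: in tile assembly, cooperation is not (strictly) more powerful than competition. arXiv:1502.05558, 2015.

\bibitem{CFS}
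M.~Cook, Y.~Fu, and R.~T. Schweller. Temperature 1 self-assembly: deterministic assembly in 3D and probabilistic assembly in 2D. In \emph{SODA}, 2011. arXiv:0912.0027.

\bibitem{Dijkstra}
E.~W. Dijkstra. \emph{A Discipline of Programming}. Prentice-Hall, 1976.

\bibitem{IUSA}
D.~Doty, J.~H. Lutz, M.~J. Patitz, R.~T. Schweller, S.~M. Summers, and D.~Woods. The tile assembly model is intrinsically universal. In \emph{FOCS}, 2012.

\bibitem{Gomez}
T.~Gomez, E.~Grizzell, A.~Haun, R.~Knobel, T.~Peters, R.~Schweller, and T.~Wylie. Intrinsic universality in seeded active tile self-assembly. arXiv:2407.11545, 2024.

\bibitem{HKPS}
D.~Hader, A.~Koch, M.~J. Patitz, and M.~Sharp. The impacts of dimensionality, diffusion, and directedness on intrinsic universality in the abstract Tile Assembly Model. In \emph{SODA}, 2020. arXiv:1910.03950.

\bibitem{HaderPatitz}
D.~Hader and M.~J. Patitz. Geometric tiles and powers and limitations of geometric hindrance in self-assembly. arXiv:1903.05774, 2019.

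\bibitem{Duples}
J.~Hendricks, M.~J. Patitz, T.~A. Rogers, and S.~M. Summers. The power of duples (in self-assembly): it's not so hip to be square. arXiv:1402.4515, 2014.

\bibitem{MPSTWW}
P.-\'E. Meunier, M.~J. Patitz, S.~M. Summers, G.~Theyssier, A.~Winslow, and D.~Woods. Intrinsic universality in tile self-assembly requires cooperation. In \emph{SODA}, 2014. arXiv:1304.1679.

\bibitem{MRW}
P.-\'E. Meunier, D.~Regnault, and D.~Woods. The program-size complexity of self-assembled paths. In \emph{STOC}, 2020.

\bibitem{MW}
P.-\'E. Meunier and D.~Woods. The non-cooperative tile assembly model is not intrinsically universal or capable of bounded Turing machine simulation. In \emph{STOC}, 2017. arXiv:1702.00353.

\bibitem{Sticky}
S.~A. Plotkin. Sticky bits and universality of consensus. In \emph{PODC}, 1989.

\bibitem{Winfree}
E.~Winfree. \emph{Algorithmic Self-Assembly of DNA}. PhD thesis, California Institute of Technology, 1998.

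\end{thebibliography}
\end{document}
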